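\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{On the semigroup of Tur\'an densities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grosu proved that the Tur\'an densities of families of $r$-graphs form a commutative topological semigroup under an explicit operation $\oplus_r$, and that the densities of finite families form a subsemigroup. The proof of the second statement uses the stability method and the strong hypergraph removal lemma.

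We give a short, self-contained proof of both statements. The removal lemma and the stability analysis are replaced by one first-moment estimate, applied twice.

We also obtain an explicit finite forbidden family, with a bound on the order of its members.
\end{abstract}

\tableofcontents

\section{\normalsize Introduction}

Fix an integer $r \geq 2$. Given a family $\cF$ of $r$-graphs, finite or not, write $\ex(n,\cF)$ for the largest number of edges in an $n$-vertex $r$-graph with no subgraph in $\cF$, and put $\ex(n,\cF)=0$ if there is no such $r$-graph. An averaging argument of Katona, Nemetz and Simonovits \cite{kns} shows that the \textit{Tur\'an density}
\begin{equation*}
\pi(\cF) := \lim_{n\to\infty} \frac{\ex(n,\cF)}{\binom{n}{r}}
\end{equation*}
is well defined. We denote by $\Pi_\infty^{(r)}$ the set of all these numbers, and by $\Pi_\fin^{(r)}$ the set of those that come from finite families. For $r=2$ both sets consist of $1$ and the numbers $1-1/k$, $k \geq 1$, by the Erd\H os--Stone--Simonovits theorem. For $r \geq 3$ neither set has been determined (see the survey \cite{keevash}), but there are results on their topology and on their arithmetic.

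Regarding topology, Frankl and R\"odl \cite{franklrodl} showed that $\Pi_\infty^{(r)}$ is not well-ordered for $r \geq 3$. Pikhurko \cite{pikhurko}, complementing a result of Brown and Simonovits \cite{brownsim}, proved that it is the closure of $\Pi_\fin^{(r)}$. Recently Liu and Pikhurko \cite{intervals} found an interval in it.

Regarding arithmetic, irrational elements of $\Pi_\fin^{(r)}$ were found by Baber and Talbot \cite{babertalbot} for $r=3$ and by Pikhurko \cite{pikhurko} for every $r \geq 3$. Liu and Pikhurko \cite{degree} found elements of arbitrarily large algebraic degree. Transcendental densities of finite families have since been constructed by Li, Liu and Liu (see the account in \cite{liliu}).

Grosu \cite{grosu} discovered that both sets carry an addition. For $\alpha,\beta \in [0,1]$ put
\begin{equation}
\label{eq:oplus}
\alpha \oplus_r \beta := 1 - \frac{(1-\alpha)(1-\beta)}{\left(\sqrt[r-1]{1-\alpha}+\sqrt[r-1]{1-\beta}\right)^{r-1}},
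\end{equation}
with the convention $1 \oplus_r 1 := 1$. The main theorem of \cite{grosu} is the following.

\begin{theorem}[Grosu, \cite{grosu}]
\label{thm:main}
For every $r \geq 2$, the operation $\oplus_r$ makes $\Pi_\infty^{(r)}$ a commutative topological semigroup, and $\Pi_\fin^{(r)}$ is a subsemigroup of it.
\end{theorem}

The difficulty lies in the statement about finite families. The proof in \cite{grosu} follows the strategy of \cite{pikhurko}. It has three main parts: a recursive construction of rigid hypergraphs (the Rigidity Lemma), a long stability argument (the Collapsing Lemma), and the removal lemma of R\"odl and Schacht for infinite families of hypergraphs \cite{rodlschacht}. We know of no other proof of the general statement. The closest later result is due to Ai, Ding, Liu and Yang \cite{adly}. They treat the case $\beta=0$ by a direct embedding argument, and show that $\alpha \oplus_r 0$ is the density of a single $r$-graph whenever $\alpha$ is.

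In this paper we prove Theorem~\ref{thm:main} in full, using nothing deeper than the inequalities of Jensen and Markov. The forbidden family is easy to describe. Call an $r$-graph \textit{$\cF$-hom-free} if it admits no homomorphism from a member of $\cF$.

\begin{definition}
Let $\cF_1$ and $\cF_2$ be families of $r$-graphs, let $G$ be an $r$-graph and let $U \subseteq V(G)$. A colouring $\chi : U \to \{1,2\}$ is \emph{admissible} if $G[\chi^{-1}(i)]$ is $\cF_i$-hom-free for $i=1,2$. We call $G$ \emph{colourable} if $V(G)$ has an admissible colouring.
\end{definition}

\begin{theorem}
\label{thm:explicit}
Let $\cF_1$ and $\cF_2$ be families of $r$-graphs whose members all have at least one edge. Suppose that $\alpha := \pi(\cF_1) < 1$ and $\beta := \pi(\cF_2) < 1$.
\begin{enumerate}
\item The family $\cN$ of all non-colourable $r$-graphs has Tur\'an density $\alpha \oplus_r \beta$.
\item Suppose also that all members of $\cF_1 \cup \cF_2$ have at most $k$ vertices, and set
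\begin{equation*}
d := \left\lceil \frac{3r}{1-(\alpha \oplus_r \beta)} \right\rceil, \qquad N := d^6 + 2^{d^6}(d^2+1)k.
\end{equation*}
Then the finite family $\cN_{\leq N}$ of non-colourable $r$-graphs with at most $N$ vertices has Tur\'an density $\alpha \oplus_r \beta$.
\end{enumerate}
\end{theorem}

The idea behind (ii) is that a vertex which could take either colour must have small degree. If all degrees are large, the colouring of a bounded random sample therefore fixes the colours of most vertices, and these in turn fix the colours of all vertices. Only boundedly many colourings of the whole $r$-graph remain to be ruled out, and a bounded subgraph rules them all out.

Several ingredients are borrowed. The lower-bound construction, the map $\mathfrak{h}$ and inequality \eqref{eq:convex} below come from \cite{grosu}. So does the use of forbidden $r$-graphs that have no suitable partition into two parts. Forbidding all small $r$-graphs outside the target class is the approach of \cite{pikhurko}. Running through all colourings of a small set and propagating each of them is a familiar device in algorithms for dense graphs and in property testing; see Edwards \cite{edwards}, Arora, Karger and Karpinski \cite{akk}, and Goldreich, Goldwasser and Ron \cite{ggr}. Related unions of bounded witnesses occur in the Rigidity Lemma of \cite{grosu} and in \cite[Lemma~2.3]{liliu}. Our Sampling Lemma plays a role similar to that of vertex-extendability in the work of Liu, Mubayi and Reiher \cite{lmr}. What is new here is the first-moment estimate in that lemma and its use in two rounds, which gives the exact density with no stability theorem.

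Section 2 fixes notation, and Section 3 recalls a standard fact about blow-ups. Theorems~\ref{thm:main} and~\ref{thm:explicit} are proved in Section 4. Two questions are raised in Section 5.

\section{\normalsize Notation}

All $r$-graphs are finite, and isomorphic members of a family are identified. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $G[U]$ for the subgraph induced by $U$. A \textit{homomorphism} from $F$ to $G$ is a map $V(F) \to V(G)$ that sends each edge onto an edge. A \textit{blow-up} of $G$ replaces each vertex by a set of copies, and each edge by all the corresponding transversals. When every vertex has $s$ copies, the blow-up is denoted by $G(s)$.

A \textit{weighting} of $G$ is a vector $\x \in [0,\infty)^{V(G)}$. We put $|\x| := \sum_v x_v$ and call $\x$ a \textit{distribution} if $|\x|=1$. For $U \subseteq V(G)$, the weighting $\x_U$ equals $\x$ on $U$ and vanishes elsewhere.

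It is convenient to count non-edges. A tuple $(v_1,\ldots,v_r) \in V(G)^r$ is \textit{missing} if $\{v_1,\ldots,v_r\} \notin E(G)$. In particular, every tuple with a repeated entry is missing. Define
\begin{align*}
q_G(\x) &:= \sum_{(v_1,\ldots,v_r) \textrm{ missing}} x_{v_1}\cdots x_{v_r} = |\x|^r - r!\sum_{e \in E(G)} \prod_{v \in e} x_v,\\
q_G(v;\x) &:= \sum_{(v,v_2,\ldots,v_r) \textrm{ missing}} x_{v_2}\cdots x_{v_r} \qquad \textrm{for fixed } v \in V(G).
\end{align*}
Whether a tuple is missing does not depend on the order of its entries, so
\begin{equation}
\label{eq:euler}
\frac{\partial q_G}{\partial x_v}(\x) = r\,q_G(v;\x) \qquad \textrm{and} \qquad q_G(\x) = \sum_{v} x_v\,q_G(v;\x).
\end{equation}
If $\x$ is a distribution, then $q_G(\x)$ is the probability that $r$ independent draws from $\x$ form a missing tuple. Likewise $q_G(v;\x)$ is the probability that $v$ and $r-1$ independent draws do so.

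\section{\normalsize The Blow-up Principle}

The next lemma is well known (see \cite{brownsim} and \cite[Section~2]{keevash}). For completeness we give the usual proof by Jensen's inequality, a version of which can be found in \cite[Section~2]{liliu}.

\begin{lemma}[The Blow-up Principle]
\label{lem:blowup}
Let $\cF$ be a family of $r$-graphs, each with at least one edge.
\begin{enumerate}
\item If $H$ is $\cF$-hom-free, then $q_H(\x) \geq (1-\pi(\cF))|\x|^r$ for every weighting $\x$.
\item For every $n \geq r$, some $\cF$-hom-free $r$-graph on $n$ vertices has at least $\pi(\cF)\binom{n}{r}$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), homogeneity lets us take $|\x|=1$. The blow-up of $H$ with $\lfloor x_v m \rfloor$ copies of each vertex $v$ is $\cF$-free, and its edge density tends to $1-q_H(\x)$ as $m \to \infty$. Hence $1-q_H(\x) \leq \pi(\cF)$.

For (ii), let $G_m$ be an $\cF$-free $r$-graph with $m$ vertices and $\ex(m,\cF)$ edges. Let $t_m(J)$ be the probability that a uniformly random map $V(J) \to V(G_m)$ is a homomorphism. Let $Y$ be the conditional probability of this event given the images of all vertices but one. Replacing that vertex by $s$ copies changes $t_m(J) = \E Y$ into $\E Y^s \geq (\E Y)^s$. Doing this for each vertex in turn gives
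\begin{equation*}
t_m(J(s)) \geq t_m(J)^{s^{v(J)}}.
\end{equation*}
If $J$ is not $\cF$-hom-free, then some $J(s)$ contains a member of $\cF$, and so no homomorphism from $J(s)$ to $G_m$ is injective. Thus $t_m(J(s)) = O(1/m)$, and $t_m(J) \to 0$.

Now pick a uniformly random map $[n] \to V(G_m)$. Let $H$ be the $r$-graph on $[n]$ formed by the $r$-sets that are sent onto edges. Each of the finitely many $r$-graphs $J$ on $[n]$ equals $H$ with probability at most $t_m(J)$. So, as $m \to \infty$, the probability that $H$ is $\cF$-hom-free tends to $1$, while $\E\, e(H) \to \pi(\cF)\binom{n}{r}$. This gives (ii).
\end{proof}

\section{\normalsize The semigroup structure}

Until the proof of Theorem~\ref{thm:explicit} is complete, $\cF_1$, $\cF_2$, $\alpha$ and $\beta$ are as in that theorem, and
\begin{equation*}
c := 1-(\alpha \oplus_r \beta) > 0.
\end{equation*}
Note that restrictions of admissible colourings are admissible, and that subgraphs of colourable $r$-graphs are colourable.

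\subsection{\normalsize The $\oplus_r$ function}

Let $\mathfrak{h}(z) := (1-z)^{-1/(r-1)}$, with $\mathfrak{h}(1) := \infty$. This is a homeomorphism from $[0,1]$ onto $[1,\infty]$, and \eqref{eq:oplus} can be rewritten as
\begin{equation}
\label{eq:iso}
\mathfrak{h}(z \oplus_r z') = \mathfrak{h}(z) + \mathfrak{h}(z') \qquad \textrm{for all } z,z' \in [0,1].
\end{equation}
Put $a := \mathfrak{h}(\alpha)$ and $b := \mathfrak{h}(\beta)$, so that $c = (a+b)^{1-r}$. By the convexity of $z \mapsto z^r$, for all $s,t \geq 0$ we have
\begin{equation}
\label{eq:convex}
(1-\alpha)s^r + (1-\beta)t^r = a\Big(\frac{s}{a}\Big)^r + b\Big(\frac{t}{b}\Big)^r \geq c\,(s+t)^r,
\end{equation}
with equality when $s/a = t/b$.

\subsection{\normalsize Colourable $r$-graphs}

In the next lemma the two sets are allowed to overlap. A vertex lying in both is counted twice on the right-hand side, and this gain drives the whole proof.

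\begin{lemma}
\label{lem:cover}
Let $A,B \subseteq V(G)$ be such that $G[A]$ is $\cF_1$-hom-free and $G[B]$ is $\cF_2$-hom-free. Then every weighting $\x$ of $G$ satisfies
\begin{equation*}
q_G(\x) + q_G(\x_{A \cap B}) \geq c\,(|\x_A|+|\x_B|)^r.
\end{equation*}
In particular, if the support of $\x$ has an admissible colouring, then $q_G(\x) \geq c|\x|^r$.
\end{lemma}
\begin{proof}
A tuple lies both in $A^r$ and in $B^r$ exactly when it lies in $(A \cap B)^r$. Hence the left-hand side is at least $q_G(\x_A) + q_G(\x_B)$. By Lemma~\ref{lem:blowup}(i) this sum is at least $(1-\alpha)|\x_A|^r + (1-\beta)|\x_B|^r$, and \eqref{eq:convex} applies. For the last assertion, take $A$ and $B$ to be the colour classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(i)]
An $r$-graph is $\cN$-free if and only if it is colourable. If $G$ is colourable and has $n$ vertices, then Lemma~\ref{lem:cover} with all weights equal to $1$ gives $n^r - r!\,e(G) \geq cn^r$. So $\pi(\cN) \leq 1-c$.

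Conversely, let $n$ be large, $n_1 := \lfloor an/(a+b) \rfloor$ and $n_2 := n-n_1$. For $i=1,2$, take the $\cF_i$-hom-free $r$-graph on $n_i$ vertices given by Lemma~\ref{lem:blowup}(ii). Place the two on disjoint vertex sets and add every $r$-set that meets both. The result is colourable. By the equality case of \eqref{eq:convex}, the number of $r$-sets that are not edges is at most
\begin{equation*}
(1-\alpha)\binom{n_1}{r} + (1-\beta)\binom{n_2}{r} = (c+o(1))\binom{n}{r}.
\end{equation*}
So $\pi(\cN) \geq 1-c$.
\end{proof}

\subsection{\normalsize The Sampling Lemma}

We say that a set $S \subseteq V(G)$ \textit{determines} a vertex $v$ if any two admissible colourings of $S \cup \{v\}$ that agree on $S$ also agree at $v$.

\begin{lemma}[The Sampling Lemma]
\label{lem:sample}
Let $\x$ be a distribution on $V(G)$ with $q_G(v;\x) \leq c$ for all $v \in V(G)$. Let $j \geq 1$ be an integer, and suppose that every set of at most $j^2+1$ vertices has an admissible colouring. Let $S$ be the set of vertices obtained in $j^2$ independent draws from $\x$. Then for each fixed vertex $v$,
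\begin{equation*}
\mathbb{P}(S \textrm{ does not determine } v) \leq \frac{r}{cj}.
\end{equation*}
\end{lemma}
\begin{proof}
Set $n := j^2+j$. Let $u_1,\ldots,u_n$ be the list consisting of the $j^2$ draws followed by $j$ copies of $v$, and let $y_w$ be the number of times the vertex $w$ occurs in it. Then $\y$ is a weighting with support $S \cup \{v\}$ and $|\y| = n$. We apply Markov's inequality to
\begin{equation*}
Z := q_G(\y) + j^r - cn^r.
\end{equation*}
Since $S \cup \{v\}$ has an admissible colouring, Lemma~\ref{lem:cover} shows that $Z \geq 0$.

To bound $\E Z$, observe that $q_G(\y)$ counts the index tuples $(i_1,\ldots,i_r) \in [n]^r$ for which $(u_{i_1},\ldots,u_{i_r})$ is missing. Call an index tuple \textit{degenerate} if it repeats an index from $[j^2]$, or if two of its entries exceed $j^2$. There are at most
\begin{equation*}
\binom{r}{2}(j^2+j^2)\,n^{r-2} \leq r(r-1)n^{r-1}
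\end{equation*}
degenerate tuples. Any other index tuple selects either $r$ independent draws, or $v$ and $r-1$ independent draws. It therefore gives a missing tuple with probability $q_G(\x)$ or $q_G(v;\x)$. Both numbers are at most $c$, by the hypothesis and \eqref{eq:euler}. As $j^r \leq n^{r-1}$, we obtain
\begin{equation*}
\E Z \leq r(r-1)n^{r-1} + j^r \leq r^2n^{r-1}.
\end{equation*}

Suppose now that $S$ does not determine $v$. Then $v \notin S$, so $y_v = j$, and some colouring of $S$ remains admissible whichever colour $v$ receives. Add $v$ to both of its colour classes. This gives sets $A$ and $B$ as in Lemma~\ref{lem:cover}, with $A \cup B = S \cup \{v\}$ and $A \cap B = \{v\}$. Here $q_G(\y_{A \cap B}) = j^r$ and $|\y_A|+|\y_B| = n+j$, and hence
\begin{equation*}
Z \geq c(n+j)^r - cn^r \geq crj\,n^{r-1}.
\end{equation*}
By Markov's inequality, this happens with probability at most $r/(cj)$.
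\end{proof}

\subsection{\normalsize The Gluing Lemma}

From now on $k$, $d$ and $N$ are as in Theorem~\ref{thm:explicit}(ii). Thus $r/(cd) \leq 1/3$ and $N \geq d^6+1$.

\begin{lemma}[The Gluing Lemma]
\label{lem:glue}
Let $\x$ be a distribution on $V(G)$ with $q_G(v;\x) \leq c$ for all $v \in V(G)$. If every set of at most $N$ vertices has an admissible colouring, then $G$ is colourable.
\end{lemma}
\begin{proof}
Apply the Sampling Lemma with $j=d^3$. The expected $\x$-weight of the set of vertices that the sample does not determine is at most $1/(3d^2)$. So we can fix a set $S$ of at most $d^6$ vertices such that the set $U$ of vertices not determined by $S$ satisfies $|\x_U| \leq 1/(3d^2)$.

Next, let $v$ be any vertex and make $d^2$ independent draws from $\x$. They meet $U$ with probability at most $1/3$. By the Sampling Lemma with $j=d$, they fail to determine $v$ with probability at most $1/3$. So we can fix a set $S_v \subseteq V(G) \setminus U$ of at most $d^2$ vertices that determines $v$. Put $W_v := S \cup S_v \cup \{v\}$. Two admissible colourings of $W_v$ that agree on $S$ must agree on $S_v$, because $S$ determines each vertex of $S_v$. Hence they also agree at $v$.

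For each $\sigma : S \to \{1,2\}$ we can now define a colouring $\chi_\sigma$ of all of $V(G)$. We let $\chi_\sigma(v)$ be the common value at $v$ of the admissible colourings of $W_v$ that extend $\sigma$, and we put $\chi_\sigma(v) := 1$ if there are none.

Suppose that no $\chi_\sigma$ is admissible. Then for each $\sigma$ there is a set $T_\sigma$ of at most $k$ vertices on which $\chi_\sigma$ is not admissible, namely the image of a member of some $\cF_i$ under a homomorphism to $G[\chi_\sigma^{-1}(i)]$. The set
\begin{equation*}
W := S \cup \bigcup_{\sigma}\, \bigcup_{v \in T_\sigma} (S_v \cup \{v\})
\end{equation*}
has at most $d^6 + 2^{d^6}k(d^2+1) = N$ vertices, so it has an admissible colouring $\chi$. Let $\sigma$ be the restriction of $\chi$ to $S$. For each $v \in T_\sigma$, the restriction of $\chi$ to $W_v$ is admissible and extends $\sigma$, and so $\chi(v) = \chi_\sigma(v)$. Thus $\chi$ is not admissible on $T_\sigma$, a contradiction.
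\end{proof}

\subsection{\normalsize End of the proof}

The degree condition in the Gluing Lemma is supplied by an optimal weighting, as is usual in the Lagrangian method \cite{franklrodl}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(ii)]
Since $\cN_{\leq N} \subseteq \cN$, part (i) gives $\pi(\cN_{\leq N}) \geq 1-c$.

For the upper bound, let $G$ be an $\cN_{\leq N}$-free $r$-graph on $n \geq 1$ vertices. Then every set of at most $N$ vertices of $G$ has an admissible colouring. Choose a distribution $\x$ that minimizes $q_G$, and let $H$ be the subgraph induced by its support.

Suppose that $q_G(\x) < c$. Weight can be shifted in either direction between any two vertices of $H$, so by minimality the partial derivatives of $q_H$ at $\x$ are all equal. By \eqref{eq:euler},
\begin{equation*}
q_H(v;\x) = q_H(\x) = q_G(\x) < c \qquad \textrm{for all } v \in V(H).
\end{equation*}
The Gluing Lemma shows that $H$ is colourable. But then $q_G(\x) \geq c$ by Lemma~\ref{lem:cover}, a contradiction.

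Hence $q_G \geq c$ on all distributions. The uniform distribution gives $r!\,e(G) \leq (1-c)n^r$, and so $\pi(\cN_{\leq N}) \leq 1-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:iso}, the homeomorphism $\mathfrak{h}$ carries $\oplus_r$ to addition on $[1,\infty]$. Therefore $\oplus_r$ is commutative, associative and continuous on $[0,1]$. It remains to show that both sets are closed under it.

Let $\alpha = \pi(\cF_1)$ and $\beta = \pi(\cF_2)$, where $\cF_1$ and $\cF_2$ are now arbitrary families. If $\alpha=1$ or $\beta=1$, then $\alpha \oplus_r \beta = 1$, which is the density of the empty family. So assume that $\alpha,\beta<1$. A family with an edgeless member has density $0$, and we may replace it by the family whose only member is a single edge. Now Theorem~\ref{thm:explicit}(i) gives $\alpha \oplus_r \beta \in \Pi_\infty^{(r)}$. If $\cF_1$ and $\cF_2$ are finite, then Theorem~\ref{thm:explicit}(ii) gives $\alpha \oplus_r \beta \in \Pi_\fin^{(r)}$.
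\end{proof}

Let us point out why two rounds of sampling are used. The first sample alone leaves an exceptional set $U$ of small but possibly positive weight. Discarding $U$ would only show that $\pi(\cN_{\leq M})$ tends to $\alpha \oplus_r \beta$ as $M \to \infty$. The second sample may depend on the vertex $v$, and so it reaches every vertex. This costs little, since only the sets $S_v$ belonging to the boundedly many vertices in the sets $T_\sigma$ enter $W$.

\section{\normalsize Open problems}

\subsection{\normalsize The order of the forbidden $r$-graphs}

In an $\cF_i$-free $r$-graph no $k$ vertices span a complete $r$-graph. Hence $1-\alpha$ and $1-\beta$ are at least $\binom{k}{r}^{-1}$, and $1/c \leq 2^{r-1}\binom{k}{r}$. For fixed $r$, Theorem~\ref{thm:explicit} thus gives $N \leq 2^{O(k^{6r})}$. The exponential comes from listing all colourings of $S$.

\begin{problem}
For fixed $r$, does Theorem~\ref{thm:explicit}(ii) remain true with $N$ polynomial in $k$?
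\end{problem}

\subsection{\normalsize Single forbidden $r$-graphs}

Our family $\cN_{\leq N}$ has many members even when $\cF_1$ and $\cF_2$ have one each. The result of \cite{adly} on $\alpha \oplus_r 0$ suggests the following question.

\begin{problem}
For $r \geq 3$, is the set of Tur\'an densities of single $r$-graphs closed under $\oplus_r$?
\end{problem}

\end{document}
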